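\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\T}{\mathcal T}

\title{\Large The Genus of Automata:\\ Separators, Emulators, Decidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The genus of a regular language is the smallest genus of a deterministic
automaton recognizing it. Book and Chandra asked in 1976 whether genus~0
is decidable. Bonfante and Deloup conjectured that the genus is
computable. They showed that this would solve the \emph{undirected
emulation genus problem}, which asks for the smallest genus of a finite
emulator of a given graph.

We prove one positive and one negative result. First, the undirected
emulation genus problem is decidable. Hence the conjecture holds for all
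languages whose minimal automaton has a symmetric transition graph.
Second, the question of Book and Chandra becomes undecidable if the
automaton may behave arbitrarily on a given regular set of words. That
is, no algorithm decides whether two regular languages can be separated
by a planar deterministic automaton.
\end{abstract}

\section{Introduction}

A deterministic finite automaton (DFA) is \emph{planar} if its transition
graph is planar. Book and Chandra~\cite{BC} showed that some regular
languages have no planar DFA, and asked whether the existence of one is
decidable. Testing the minimal automaton does not suffice, as duplicating
states can remove crossings. Bonfante and Deloup define the \emph{genus}
of a regular language as the least genus of a DFA recognizing it. They
conjecture that it is computable, and prove this when the minimal
automaton has no short cycles~\cite{BD1}.

The underlying graph problem concerns \emph{emulators}, introduced by
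Fellows~\cite{F}. An emulator of a graph $H$ is a graph with a surjective
and locally surjective homomorphism to $H$. It is a \emph{cover} if the
homomorphism is locally bijective. Bonfante and Deloup~\cite{BD2} show
that their conjecture is equivalent to a problem on directed emulators.
They also show that it implies a solution of the \emph{undirected
emulation genus problem}: given $H$ and $j$, decide whether $H$ has a
finite emulator of genus at most~$j$. This case lies outside their
hypothesis on short cycles, since every edge yields a cycle of length~2.

Two partial answers to the undirected problem are known. For each
\emph{fixed} $j$, the yes-instances are closed under minors and can thus
be recognized~\cite{FL}. This does not give an algorithm when $j$ is part
of the input, because every $j$ needs its own unknown list of excluded
minors. For \emph{covers}, Bria\'nski, Davies, and Tan~\cite{BDT} show
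that the size of a cover in a given surface is bounded if $H$ is
connected and its Euler genus exceeds an absolute constant. Emulators
behave differently. They can have smaller genus than every
cover~\cite{H}. Moreover, their size is not bounded in this way, as a
vertex of degree~2 can be duplicated arbitrarily often.

A standard strengthening of the membership problem for a class of
languages is its \emph{separation problem}. In our setting, one is given
disjoint regular languages $L^+$ and $L^-$, and asks for a planar DFA that
accepts all of $L^+$ and nothing of $L^-$. This is the question of Book
and Chandra for incompletely specified machines. Their original question
is the case that $L^-$ is the complement of $L^+$. We know of no earlier
result on the separation problem.

\paragraph{Contribution \& Outline.}
In Section~\ref{sec:sep} we show that separation by planar automata is
undecidable (Theorem~\ref{thm:sep}). We reduce from a tiling problem. The
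difficulty is that an automaton can evade any local requirement by
spending additional states. We show that every evasion has a price in
Euler's formula, and that only a correct tiling can pay for it.

In Section~\ref{sec:emu} we solve the undirected emulation genus problem
(Theorem~\ref{thm:emu}), which proves the conjecture of Bonfante and
Deloup for symmetric automata (Corollary~\ref{cor:sym}). We take
from~\cite{BDT} the strategy of passing to sums of Kuratowski graphs. We
bound the diameter of an emulator rather than its size, and then use the
decidability of monadic second-order logic on bounded treewidth. The
algorithm contains a fixed finite number of excluded minor lists, which
we do not know explicitly.

The two sections are independent. Neither settles the question of Book
and Chandra for arbitrary completely specified languages, which remains
open.

\section{Preliminaries}

\paragraph{Graphs \& Surfaces.}
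Graphs are finite, and simple unless called multigraphs. \emph{Genus}
means orientable genus. The \emph{Euler genus} of a closed surface is $2$
minus its Euler characteristic, and that of a graph is the minimum over
the surfaces in which it embeds. Both parameters are minor-monotone and
additive over components and blocks. A bipartite graph with $n$ vertices
and Euler genus at most $g$ has at most $2n+2g$ edges. See~\cite{MT} for
these facts. The \emph{Kuratowski graphs} are $K_5$ and $K_{3,3}$.

\paragraph{Automata.}
The genus of a DFA is that of its transition graph, ignoring directions,
loops, and multiplicities. Regular languages are given by automata, and
the alphabet is part of the input.

\paragraph{Emulators.}
An \emph{emulator} of $H$ is a graph $G$ with a surjection
$\varphi\colon V(G)\to V(H)$ that maps the neighborhood of each vertex $v$
onto the neighborhood of $\varphi(v)$. The set $\varphi^{-1}(u)$ is the
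\emph{fiber} of $u$, and its elements are the \emph{lifts} of $u$. A lift
of a tree $T\subseteq H$ is a tree in $G$ that is mapped isomorphically
onto $T$. Every lift of a vertex of $T$ lies in a lift of $T$. If $H[R]$
is connected, then every component of $G[\varphi^{-1}(R)]$ is an emulator
of $H[R]$. We call these the components \emph{over} $R$.

\section{Planar Separators}
\label{sec:sep}

We first translate separators into an assignment problem on
triangulations. We then encode tiles by local rules and enforce these
rules at vertices of small degree. Finally, we account for the vertices
of large degree.

\subsection{Jobs on Triangulations}

In this section, a \emph{triangulation} is a connected multigraph on the
sphere whose faces have length~3 and whose vertices are properly colored
with the \emph{classes} $0,1,2$. Thus every triangle has one vertex of
each class, and all degrees are even. Euler's formula gives
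\begin{equation}
\label{eq:euler}
\sum_v(\deg v-6)=-12.
\end{equation}
A \emph{job system} consists of disjoint nonempty finite sets
$J_0,J_1,J_2$ of \emph{jobs} and a symmetric irreflexive \emph{conflict}
relation on their union. In a \emph{placement} on a triangulation, every
vertex of class $c$ puts a copy of each job in $J_c$ on one of its
incident triangles, such that no triangle receives two conflicting jobs.

\begin{lemma}
\label{lem:jobs}
From a job system one can compute disjoint regular languages $L^+,L^-$
that are separated by a planar DFA if and only if some triangulation
admits a placement.
\end{lemma}
\begin{proof}
We use the classes and the jobs as letters. A \emph{route} is a nonempty
prefix of a word $c_1f_1c_2f_2\cdots$ with classes $c_i$ and jobs
$f_i\in J_{c_i}$. Its \emph{type} is its last letter. Extend the conflict
relation by letting each class conflict with the other classes and with
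all jobs. For every conflicting pair, listed in a fixed order as $(s,t)$,
add a letter $z_{st}$. Let $L^+$ consist of all words $wz_{st}$ where $w$
is a route of type $s$, and let $L^-$ consist of those where $w$ is a
route of type $t$.

Given a placement, take the vertices and triangles as states, and start
in any triangle. The letter $c$ leads from a triangle to its vertex of
class $c$. The letter $f\in J_c$ leads from a vertex of class $c$ to the
triangle on which it puts $f$. The letter $z_{st}$ leads from such a state
$q$ to a new private sink, which accepts if and only if some route of
type $s$ ends in $q$. All other transitions are loops. This DFA is
planar. It separates $L^+$ from $L^-$, since routes of conflicting types
end in different states.

Conversely, in any separating DFA, routes of conflicting types end in
different states. Call a state a \emph{hub of class $c$} if a route of
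type $c$ ends in it, and a \emph{cell} if a route whose type is a job ends
in it. A planar separator thus yields a nonempty plane bipartite graph of
hubs and cells with two properties. Every cell is adjacent to hubs of all
three classes. Every hub of class $c$ puts each job of $J_c$ on an
adjacent cell, and no conflicts arise.

Among all such graphs choose one with the fewest hubs. It is connected.
No face is incident to two hubs of the same class, as we could identify
them and discard the jobs of one. In particular, consecutive neighbors of
a cell have different classes.

A polygon whose corners are properly colored using all three classes can
be cut by diagonals into triangles that each have all three classes.
Indeed, if some class occurs only once, use the diagonals at that corner.
Otherwise there are three consecutive corners of distinct classes. Cut
off their triangle and use induction.

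Replace each cell by a thin polygon through its neighbors, and cut the
polygon in this way. Each neighbor moves the jobs it had on the cell to
one incident triangle of the polygon. This creates no conflict. The faces
outside the polygons correspond to the old faces. Those with all three
classes on their boundary are cut into triangles in the same way. The
boundary of any other face alternates between two vertices $u$ and $v$.
It has length~2, since otherwise a closed curve through the face and $u$
would separate two corners at $v$. Collapsing each such face to an edge
yields a triangulation with a placement.
\end{proof}

\subsection{Tiles, Patterns, and Stars}

A \emph{tile} is a unit square with colored sides that may not be rotated
or reflected. A finite tile set is \emph{solvable} if copies of its tiles
fill some rectangle such that touching sides have equal colors and
exactly the sides on the boundary are white. Solvability is undecidable,
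by the standard encoding of halting computations; see, e.g.,~\cite{vEB}.

We append to each non-white color on a north or south side two bits that
record whether the west and east sides of the tile are white. We do the
same with the two directions exchanged. This does not affect solvability
and ensures the following.
\begin{itemize}
\item[(N)] Two tiles that match vertically in a non-white color agree on
whether their west sides are white, and on whether their east sides are
white. The analogous statement holds for tiles that match horizontally.
\end{itemize}

Cut each tile along its northwest--southeast diagonal into a \emph{lower
half} and an \emph{upper half}. A \emph{pattern} consists of
\begin{itemize}
\item a half of a tile, or a \emph{blank} triangle with three white sides,
\item a bijection between its three corners and the three classes,
\item a \emph{name} from $\{1,\dots,37\}$ for each class, and a
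\emph{sign} $+$ or $-$.
\end{itemize}
A pattern is put on a triangle by matching the classes. An \emph{origin}
is a pattern that is a lower half with white west and south sides.

Each pair of classes specifies one side of every pattern. Two patterns
\emph{fit} along this side in the following cases: both sides are white;
they are an east and a west side of the same non-white color; they are a
north and a south side of the same non-white color; or they are the
diagonals of the two different halves of one tile. In the last three
cases we also require that corners that would coincide in a tiling have
the same class.

Consider a properly colored wheel with six triangles whose center has
class $c$. Give its vertices pairwise distinct names. Put patterns on the
triangles such that each pattern carries the names of its vertices, and
consecutive patterns fit and have opposite signs. Every set of six
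patterns obtained in this way is a \emph{star} of class $c$. For $c=0$
only, we also allow wheels with four triangles, provided that all four
patterns are origins.

Assume every triangle of a triangulation carries a pattern. A vertex is
\emph{legal} if its triangles carry distinct patterns that form a star of
its class. Note that this does not prescribe their cyclic order.

\begin{lemma}
\label{lem:complete}
If the tile set is solvable, then some triangulation has an assignment of
patterns in which all vertices are legal.
\end{lemma}
\begin{proof}
Take a tiled $w\times h$ rectangle, and let $m>2(w+h)$ be a multiple
of~3. Subdivide each face of the octahedron into a triangular grid of
side length $m$. All degrees are even, so the result has a proper
3-coloring. As 3 divides $m$, the six vertices of degree~4 have the same
class, which we call~0.

In each corner of each face, put a sheared copy of the rectangle, with its
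southwest corner at the vertex of degree~4 and its half tiles on the
grid triangles. These copies do not overlap and have white boundaries.
Make all other triangles blank. Choose the sign of a triangle according to
the orientation of its classes. Choose names greedily such that vertices
at distance at most~2 have different names. Then every vertex is legal.
\end{proof}

\subsection{Enforcing Stars with Jobs}

A \emph{label} is a pair $(S,p)$, where $S$ is a star of class~0 and
$p\in S$. Its sign is the sign of $p$. Let $\T_0$ be the partition of the
labels according to their first components. For $c\in\{1,2\}$, let $\T_c$
consist of all sets of six labels whose patterns form a star of class $c$
and that contain two labels with the same first component. Blank patterns
show that all three families are nonempty.

Let $J_c$ be the set of all functions $f$ on $\T_c$ with $f(T)\in T$ for
every $T\in\T_c$, where we regard the three sets $J_c$ as disjoint. Two
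jobs of the same class conflict if they differ at every argument. Two
jobs of different classes conflict if their images are disjoint.

The conflict graph on $J_1$, and likewise that on $J_2$, is a categorical
power of $K_6$. We use the following result of Greenwell and
Lov\'asz~\cite{GL}. For $d\ge3$, every proper $d$-coloring of a
categorical power of $K_d$ is a projection to one coordinate, followed by
a bijection onto the colors.

\begin{lemma}
\label{lem:stars}
Consider a triangulation.
\begin{enumerate}
\item[(i)] If it has an assignment of patterns in which all vertices are
legal, then it admits a placement.
\item[(ii)] If it admits a placement, then it has an assignment of
patterns with the following properties. Every vertex of class 1 or 2 has
degree at least~6, and is legal if its degree is~6. For every vertex of
class~0, the patterns on its triangles include a star of class~0.
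\end{enumerate}
\end{lemma}
\begin{proof}
For (i), label each triangle with the star at its vertex of class~0 and
with its own pattern. The labels around a vertex of class $c$ then form a
set $T\in\T_c$. Let the vertex put each job $f$ on the triangle labeled
$f(T)$. Jobs that meet on a triangle do not conflict.

For (ii), let $v$ have class $c\in\{1,2\}$. As $J_c$ contains six
pairwise conflicting jobs, $\deg v\ge6$. If $\deg v=6$, the above result
gives a set $T\in\T_c$ and a bijective labeling of the triangles at $v$
by $T$ such that $v$ puts every job $f$ on the triangle labeled $f(T)$.

These labelings are consistent. Suppose that a triangle obtains the label
$\lambda$ from $T\in\T_1$ and a label $\lambda'\ne\lambda$ from
$T'\in\T_2$. Every member of $\T_1\cup\T_2$ has three labels of each
sign. Choose $f\in J_1$ with $f(T)=\lambda$ whose other values are
positive and differ from $\lambda'$. Choose $f'\in J_2$ with
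$f'(T')=\lambda'$ whose other values are negative and differ from
$\lambda$. Both jobs lie on the triangle and their images are disjoint, a
contradiction.

Now let $v$ have class~0. Let $\Delta$ be the set of labels assigned to
its triangles so far, and let $r$ be the number of its unlabeled
triangles. We claim that $v$ puts every job $f\in J_0$ whose image avoids
$\Delta$ on an unlabeled triangle. Suppose instead that $f$ lies on a
triangle that obtained the label $\lambda$ from $T\in\T_c$, with
$c\in\{1,2\}$. No two values of $f$ have the same first component, so
every member of $\T_c$ has a label outside the image of $f$. Hence some
$f'\in J_c$ with $f'(T)=\lambda$ has an image disjoint from that of $f$.
This is a conflict, and the claim follows.

If every member of $\T_0$ had at least $r+1$ labels outside $\Delta$,
there would be $r+1$ pairwise conflicting jobs avoiding $\Delta$. They do
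not fit on $r$ triangles. Thus some member of $\T_0$ has at most $r$
labels outside $\Delta$, and we assign these to distinct unlabeled
triangles at $v$. Every triangle has only one vertex of class~0, so these
choices do not interfere. Finally, give each labeled triangle the pattern
of its label, and every other triangle a blank pattern.
\end{proof}

\subsection{Regions and Bad Corners}

Fix a triangulation with an assignment of patterns. A \emph{bad corner}
is an incidence between a triangle and an illegal vertex. We show that
each origin leads to a tiled rectangle or to two bad corners of its own.

Let $xy$ be a side of a triangle $\tau$, where $x$ is legal and $y$ has
class $c$. Exactly one other triangle $\tau'$ at $x$ has the same name for
class $c$ as $\tau$. We call it the \emph{partner} of $\tau$ along this
side. The relation is symmetric, and the two patterns fit.

\begin{lemma}
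\label{lem:partner}
If $y$ is legal, then $\tau'$ is the triangle on the other side of the
edge $xy$. Otherwise, the vertex of class $c$ of $\tau'$ is illegal as
well.
\end{lemma}
\begin{proof}
If $y$ is legal, all triangles at $y$ have the same name for class $c$.
This includes the triangle across $xy$, which proves the first statement.
The second follows by applying the first to $\tau'$.
\end{proof}

In particular, the partner does not depend on which legal end of the side
is used. The \emph{parent} of an upper half is its partner along the
diagonal. The parent of a lower half that is not an origin is its partner
along the west side if that side is non-white, and along the south side
otherwise. If the side in question has no legal end, there is no parent.
The \emph{region} of an origin $o$ consists of $o$ and all triangles whose
chain of parents leads to $o$. Different origins have disjoint regions.

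\begin{lemma}
\label{lem:region}
If the triangles of some region have at most one bad corner in total,
then the tile set is solvable.
\end{lemma}
\begin{proof}
Every side of a triangle in the region has a legal end, so all partners
exist. Moreover, Lemma~\ref{lem:partner} implies the following.
\begin{itemize}
\item[$(*)$] If two triangles of the region are partners along a side,
then they share this side, and both of its ends are legal.
\end{itemize}

Let $L_{0,0}$ be the origin. Given a lower half $L_{i,j}$, let $U_{i,j}$
be its partner along the diagonal. These are the two halves of a tile
$t_{i,j}$. If the east side of $U_{i,j}$ is non-white, let $L_{i+1,j}$ be
its partner along that side. If the north side of $U_{0,j}$ is non-white,
let $L_{0,j+1}$ be its partner along that side. By (N), the west side of
$L_{0,j+1}$ is white. Hence the parent of each new triangle is the
triangle from which it was obtained. All these triangles thus belong to
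the region. The region is a finite tree under the parent relation, so the
process stops.

We obtain rows $j=0,\dots,h-1$ of horizontally matching tiles with white
sides at both ends. By (N), all south sides in row $0$ and all north
sides in row $h-1$ are white, and no other north or south side is. It
remains to show, for $j<h-1$, that $t_{i,j}$ exists if and only if
$t_{i,j+1}$ does, and that $U_{i,j}$ and $L_{i,j+1}$ are then partners
along their north and south sides.

This holds for $i=0$. Assume it holds for $i-1$ and that these two tiles
exist. By (N), both rows end at position $i-1$ or both continue. In the
latter case, let $x$ be the northeast corner of $U_{i-1,j}$. By $(*)$,
the vertex $x$ is legal, and
\[
U_{i,j},\quad L_{i,j},\quad U_{i-1,j},\quad L_{i-1,j+1},\quad
U_{i-1,j+1},\quad L_{i,j+1}
\]
are consecutive triangles around $x$. The star at $x$ contains an upper
half, so $\deg x=6$. Hence the north side of $U_{i,j}$ is the south side
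of $L_{i,j+1}$. Its other end lies on the diagonal of $L_{i,j+1}$ and is
legal by $(*)$. By Lemma~\ref{lem:partner}, the two triangles are
partners.
\end{proof}

\subsection{Completing the Reduction}

\begin{theorem}
\label{thm:sep}
It is undecidable whether two given disjoint regular languages are
separated by a planar DFA.
\end{theorem}
\begin{proof}
Given a tile set, construct the job system above and the languages of
Lemma~\ref{lem:jobs}. If the tile set is solvable, a planar separator
exists by Lemmas~\ref{lem:complete}, \ref{lem:stars}(i),
and~\ref{lem:jobs}.

Suppose that a planar separator exists although the tile set is not
solvable. By Lemma~\ref{lem:jobs}, there is a triangulation with patterns
as in Lemma~\ref{lem:stars}(ii). Its minimum degree is at least~4. Let
$a$ be the number of vertices of degree~4, all of which are legal. Let
$b$ be the number of illegal vertices of degree~6. Each of these $a+b$
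vertices has class~0 and is incident to four origins. Thus there are at
least $4(a+b)$ disjoint regions, each with at least two bad corners by
Lemma~\ref{lem:region}. As $d\le4(d-6)$ for $d\ge8$, counting bad corners
gives
\[
8(a+b)\;\le\;6b+\sum_{\deg v\ge8}\deg v\;\le\;
6b+4\sum_{\deg v\ge8}(\deg v-6).
\]
The last sum is therefore at least $2a$. Hence $\sum_v(\deg v-6)\ge0$,
contradicting~\eqref{eq:euler}.
\end{proof}

One can check whether a given DFA is a planar separator. Consequently,
the size of a smallest planar separator, when one exists, is not bounded
by any computable function of the input.

\section{The Genus of Emulators}
\label{sec:emu}

The \emph{emulation genus} of $H$ is the least genus of an emulator of
$H$. The main step towards computing it is to show that, if $H$ is
connected and has large Euler genus, an emulator in a given surface
contains only few disjoint lifts of a suitable spanning tree.

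\subsection{Minors and Singleton Fibers}

Emulators are known to pass to minors~\cite{F,FL}. We need a version that
keeps disjoint lifts apart.

\begin{lemma}
\label{lem:minor}
Let $M$ be a connected minor of a connected graph $H$, and let $T_M$ be a
spanning tree of $M$. Then $H$ has a spanning tree $T$ with the following
property. Every emulator $G$ of $H$ with $n$ disjoint lifts of $T$ has a
minor that is an emulator of $M$ with $n$ disjoint lifts of $T_M$. If $G$
has a singleton fiber, so does this minor.
\end{lemma}
\begin{proof}
As $H$ is connected, we may assume that the branch sets of $M$ partition
$V(H)$. Let $T$ consist of spanning trees of the branch sets and one edge
for each edge of $T_M$. Then $M$ arises by contracting edges of $T$ and
deleting other edges. To delete an edge, delete all its lifts.

To contract an edge $xy$ of $T$, consider the bipartite graph between the
fibers of $x$ and $y$. It has no isolated vertex, and the lifts of $T$
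contribute a matching of size $n$. Extend this to a maximal matching, and
attach each unmatched vertex to the matching edge of one of its
neighbors. This partitions the two fibers into connected parts, each
containing one matching edge. Contract the parts and delete the edges
between them. Every part contains lifts of both $x$ and $y$, so the
result is an emulator of the contracted graph. The $n$ lifts remain
disjoint, and a singleton fiber remains a singleton.
\end{proof}

Part (ii) of the next lemma goes back to Fellows; see~\cite{CDHK}. We
include a short proof.

\begin{lemma}
\label{lem:single}
Let $G$ be an emulator of a connected graph $H$. Then $G$ is non-planar
if (i)~$H$ is non-planar and $G$ has a singleton fiber, or (ii)~$H$ has
two disjoint non-planar subgraphs.
\end{lemma}
\begin{proof}
Suppose $G$ is planar. For (i), we may assume by Lemma~\ref{lem:minor}
that $H$ is a Kuratowski graph. Let $\{s\}$ be a fiber. If $H=K_5$, then
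$s$ is adjacent to all other vertices. So $G-s$ is outerplanar with
minimum degree at least~3, which is impossible.

Let $H=K_{3,3}$ have sides $\{a,a',a''\}$ and $B$, where $s$ lifts $a$.
Replace every lift of $a'$ or $a''$ by a cycle through its neighbors in
their cyclic order. All lifts of $B$ are adjacent to $s$, so the resulting
simple graph on them is outerplanar. It thus has a vertex $b$ of degree
at most~2. In $G$, the vertex $b$ is adjacent to a lift $s'$ of $a'$ and a
lift $s''$ of $a''$. Their cycles have length at least~3, so both contain
$b$ and its two neighbors. These three vertices form a $K_{3,3}$ with
$s,s',s''$ in $G$, a contradiction.

For (ii), partition $V(H)$ into two sets $R_1,R_2$ inducing connected
non-planar graphs. We may assume that $G$ is connected. Contracting the
components over $R_1$ and $R_2$ gives a connected graph, which has a
vertex that is not a cutvertex. So there is a component $X$, say over
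$R_1$, such that $G-X$ is connected. Contracting $G-X$ yields a planar
emulator of $H/R_2$ with a singleton fiber, contradicting~(i).
\end{proof}

\subsection{Counting Disjoint Lifts}

A \emph{bigon} of an embedded multigraph is a face that is an open disk
bounded by two distinct edges.

\begin{lemma}
\label{lem:bigon}
Let a loopless multigraph with $a$ vertices and $e>6(a+g)$ edges be
embedded in a surface of Euler genus at most $g$. Then some edge has
bigons on both sides, and the closures of these two bigons together form
a closed disk.
\end{lemma}
\begin{proof}
Let $b$ be the number of bigons. Every other face that is a disk has
length at least~3. By Euler's formula, at least $e-a-g$ faces are disks.
Thus $b+(2e-2b)/3\ge e-a-g$, that is, $2e-2b\le6(a+g)$. So fewer than $e$
edge sides lie on faces other than bigons, and some edge lies between two
bigons. Their other two edges are distinct, as otherwise the two bigons
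would make up the whole surface and $e=2$.
\end{proof}

We use a theorem of Robertson and Seymour~\cite{RS}, in the form for
connected graphs derived in~\cite[Section~2]{BDT}. For every $k$ there is
a number $f(k)$ such that every connected graph of Euler genus greater
than $f(k)$ has one of the following graphs as a minor.
\begin{enumerate}
\item[(a)] $K_{3,k}$.
\item[(b)] The union of $k$ Kuratowski graphs that share one or two common
vertices and are otherwise disjoint, possibly without an edge between the
common vertices.
\item[(c)] A chain of $k$ Kuratowski graphs, in which consecutive members
share exactly one vertex and all other pairs are disjoint.
\end{enumerate}
We fix the constant $c=f(19)$.

\begin{lemma}
\label{lem:lifts}
Every connected graph $H$ of Euler genus greater than $c$ has a spanning
tree $T$ such that every emulator of $H$ of Euler genus at most $g$
contains at most $19g$ disjoint lifts of $T$.
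\end{lemma}
\begin{proof}
By Lemma~\ref{lem:minor}, it suffices to prove the conclusion for the
graphs (a)--(c) with $k=19$. Let $H$ be one of them. Let $G$ be an
emulator embedded in a surface of Euler genus at most $g$, with $n$
disjoint lifts of the spanning tree specified below.

\emph{Cases (a) and (b).} Any spanning tree will do. Let $U$ be the side
of size~3 in case (a), and the set of common vertices in case (b). Then
$H-U$ has 19 components, each adjacent to all of $U$. Call the lifts of
$U$ \emph{poles}, and call the components over the components of $H-U$
\emph{pieces}. Let $a\ge n$ be the number of poles. Each pole is adjacent
to at least 19 pieces. We bound the number of adjacent pole--piece pairs
from above.

Suppose $p$ pieces are adjacent to at least three poles, and these pieces
occur in $e$ pairs. Contracting them gives $e\le2(a+p)+2g$. Since
$p\le e/3$, we get $e\le6(a+g)$.

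A piece adjacent to exactly one pole forms a non-planar graph with it, by
Lemma~\ref{lem:single}(i). By additivity over blocks, there are at most
$g$ such pieces.

A piece adjacent to exactly two poles forms a non-planar graph together
with these poles and an edge between them. This again follows from
Lemma~\ref{lem:single}(i), after contracting the edge if $|U|=1$. Choose
a path through each such piece joining its poles, and regard these paths
as the edges of a multigraph on the poles. If there were more than
$6(a+g)$ of them, one would lie between two bigons. Its piece is
connected and avoids the other paths, so it would lie in the disk of
Lemma~\ref{lem:bigon}. The boundary of this disk supplies the edge
between the poles, contradicting non-planarity. So there are at most
$6(a+g)$ such pieces.

Altogether, $19a\le6(a+g)+g+12(a+g)$. Hence $n\le a\le19g$.

\emph{Case (c).} Let $K$ be the middle member of the chain. Let $x$ and
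$y$ be the vertices it shares with its neighbors, and let $A$ and $B$ be
the components of $H-V(K)$ adjacent to $x$ and $y$, respectively. Let $P$
be a shortest path from $x$ to $y$ in $K$, and choose a spanning tree
containing $P$. The path $P$ has one or two edges. The graph $K-V(P)$ is
connected and is adjacent to every vertex of $P$.

By Lemma~\ref{lem:single}(ii), all components over $A$ or $B$ are
non-planar. So their number $a$ is at most $g$. Contract each of them to
an \emph{$A$-pole} or a \emph{$B$-pole}. The $n$ disjoint lifts of $P$
extend to internally disjoint paths from $A$-poles to $B$-poles, which we
regard as the edges of a multigraph on the poles. Suppose
$n>12g\ge6(a+g)$. Then one of these paths lies between two bigons. Let
$X$ be a component over $K-V(P)$ adjacent to this path. It lies in one of
the two bigons. Let $D$ be the closure of that bigon.

The disk $D$ contains exactly one $A$-pole and one $B$-pole. Every lift
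of $x$ in $D$ is adjacent within $D$ to this $A$-pole. On the boundary of
$D$ this holds by construction, and in the interior it holds because all
incident edges lie in $D$. Contract the $A$-pole and these lifts to a
vertex $x^*$, and define $y^*$ symmetrically.

If $P$ has one edge, then the boundary of $D$ provides an edge $x^*y^*$,
and $X\cup\{x^*,y^*\}$ forms an emulator of $K$. Otherwise $K=K_{3,3}$,
and the inner vertex $z$ of $P$ has exactly one neighbor outside $P$. In
this case we add the lifts of $z$ adjacent to $X$. They lie in $D$ and,
by the same distinction between boundary and interior, are adjacent
within $D$ to $x^*$ and $y^*$. Again we obtain an emulator of $K$. In both
cases it is planar and has the fiber $\{x^*\}$, contradicting
Lemma~\ref{lem:single}(i). Hence $n\le12g$.
\end{proof}

\subsection{The Algorithm}

We need four known results. Every minor-closed class has finitely many
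excluded minors~\cite{GM}. The excluded minors for genus at most $j$ can
be computed from $j$~\cite{AGK}. A connected graph of genus at most $j$
and diameter at most $d$ has treewidth $O((j+1)d)$~\cite{E}. Finally,
given $w$ and a sentence of monadic second-order logic, one can decide
whether some finite graph of treewidth at most $w$ satisfies the
sentence~\cite{C}.

\begin{theorem}
\label{thm:emu}
There is an algorithm that computes the emulation genus of a given graph.
\end{theorem}
\begin{proof}
By additivity of the genus, we may assume that the input $H$ is
connected. Let $h=|V(H)|$. We first compute the Euler genus of $H$.

Assume it is at most $c$. Then the emulation genus is also at most $c$.
Indeed, either $H$ itself has genus at most $c$, or it embeds in a surface
with at most $c$ crosscaps. In the latter case the orientable double cover
of that surface has genus less than $c$ and contains a cover of $H$. For
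each of the fixed numbers $j=0,\dots,c$, the graphs of emulation genus at
most $j$ form a minor-closed class. The algorithm contains the excluded
minors of these $c+1$ classes and tests $H$ against them.

Now assume that the Euler genus of $H$ exceeds $c$. If $H$ has an emulator
of genus at most $j$, it has a connected one, say $G$. Its Euler genus is
at most $2j$. If $G$ had diameter at least $76jh$, it would have $38j+1$
vertices at pairwise distance at least $2h$. Lifts of any spanning tree
through these vertices are disjoint, which contradicts
Lemma~\ref{lem:lifts}. Thus the treewidth of $G$ is bounded by a
computable function of $j$ and $h$.

Being an emulator of $H$ is expressible in monadic second-order logic,
with one set variable for each fiber. Having genus at most $j$ is
expressible via the excluded minors. Hence we can decide whether $G$
exists. We do so for $j=0,1,\dots$ and return the first $j$ that succeeds.
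This terminates, as $H$ is an emulator of itself.
\end{proof}

Call a regular language \emph{symmetric} if, in its minimal DFA without
the dead state, there is a transition from $q$ to $p$ whenever there is
one from $p$ to $q$. Examples are all languages recognized by a
homomorphism to a finite group for which the images of the letters are
closed under inverses.

\begin{corollary}
\label{cor:sym}
The genus of a symmetric regular language is computable.
\end{corollary}
\begin{proof}
We may assume that the language is nonempty. Let $H$ be the simple graph
underlying its minimal DFA without the dead state. The reachable live
states of any DFA for the language map onto $V(H)$. By symmetry, they form
an emulator of $H$ once the edges inside fibers are deleted.

Conversely, an emulator of $H$ yields a DFA of the same genus. Start in a
lift of the initial state, and accept in the lifts of accepting states.
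Realize each transition by a loop, by an edge to a lift of its target, or
by an edge to a private dead state. So the genus of the language equals
the emulation genus of $H$.
\end{proof}

\section{Conclusion}

We have shown that the emulation genus of a graph, and with it the genus
of a symmetric regular language, is computable, whereas separation by
planar automata is undecidable. The original question of Book and Chandra
lies between these two results.

Each proof uses a feature that the original question lacks. The reduction
in Section~\ref{sec:sep} lets one state serve several jobs, subject to an
arbitrary conflict relation. For a completely specified language, two
words can share a state only if they are Nerode equivalent, so such
conflicts would have to be produced by planarity alone. The algorithm in
Section~\ref{sec:emu} relies on contracting edges. This fails for a
one-way transition, as a lift of its target need not have a predecessor
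in the fiber of its source.

Minimal automata in which every letter permutes the states are a natural
next case. It would also be interesting to remove the unknown excluded
minors from Theorem~\ref{thm:emu}. This would require an explicit test
for the existence of a planar emulator.

\end{document}
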